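# Removing two rows from a Kronecker coefficient

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bowman, De Visscher and Orellana obtained a subtraction-free formula that removes one long row from a partition indexing a stable Kronecker coefficient. We prove a subtraction-free formula that removes two rows of arbitrary lengths from $\nu$ in $g(\lambda,\mu,\nu)$, under an explicit inequality on $\lambda_1$. It contains the recently solved two-row case. In its range it gives positive combinatorial rules when $\nu$ has at most four rows, when $\nu$ is a double hook, and when $\lambda$ has at most three rows. If $\nu$ has $o(\sqrt n)$ cells below its second row, the range includes almost all pairs $(\lambda,\mu)$.

## 1. Introduction

For partitions $\lambda,\mu,\nu$ of $n\ge1$, the Kronecker coefficient $g(\lambda,\mu,\nu)$ is the multiplicity of the Specht module $S^\nu$ in $S^\lambda\otimes S^\mu$. It is symmetric in its arguments. Finding a positive combinatorial rule for it is a long-standing open problem. We write
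$$\bar\lambda=(\lambda_2,\lambda_3,\dots),\qquad \lambda^\circ=(\lambda_3,\lambda_4,\dots).$$
Littlewood–Richardson (LR) coefficients are denoted by $c^\lambda_{\alpha\beta}$, and $g(\emptyset,\emptyset,\emptyset)=1$.

### Previous results

Bowman, De Visscher and Orellana [BDO, Theorem 4.3, Corollary 4.5] determined the restriction of a standard module of the partition algebra to a Young subalgebra. In Murnaghan's stable range, this expresses $g(\lambda,\mu,\nu)$ without subtraction through LR coefficients and coefficients $g(\rho,\sigma,\pi)$ with $\pi\subseteq\bar\nu$. The numerical identity is also in [BOR, Lemma 2.1]. They deduced positive formulas for hooks and two-row shapes in that range. By Briand, Orellana and Rosas [BOR], a triple is stable if, for some ordering of its partitions,
$$\lambda_1\ge\mu_2+\nu_2+|\mu^\circ\cap\nu^\circ|. \tag{S}$$

For arbitrary $\lambda$ and $\mu$, positive rules are known for two kinds of shapes $\nu$, up to conjugation.

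* **Hooks** were solved by Blasiak [Bl], with a simplification by Liu [L].
* **Two-row shapes** were solved in the December 2026 preprint [GF], after partial results of Ballantine and Orellana [BO] and of Pak, Panova and Swanson [PPS].

For larger classes of shapes, the rules I know of treat special stable coefficients [BDE] or restrict the shapes of two or all three partitions. See [C] for near hooks and for a survey.

### The objects counted

For a partition $\eta$, let $m_k(\eta)$ be the multiplicity of the part $k$, and put $Q_k(\eta)=\sum_j\min(k,\eta_j)$.

Let $v,e\in\mathbb Z^N$ with $\sum_i e_i=0$. A *configuration of type* $(v,e)$ is a sequence of partitions $\xi=(\xi^1,\dots,\xi^{N-1})$ with $|\xi^a|=e_1+\dots+e_a$. Put $\xi^0=\xi^N=\emptyset$, and for $k\ge0$ define
$$p_i(k)=kv_i+Q_k(\xi^{i-1})-Q_k(\xi^i),\qquad P_a(k)=p_a(k)-p_{a+1}(k).$$
The configuration is *admissible* if $P_a(k)\ge0$ for all $a$ and $k$. It is *$K$-admissible* if all its parts are at most $K$, and $P_a(k)\ge0$ for all $a$ and all $k\le K$.

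A *tree of type* $(P,m)$, where $P\ge0$ and $m\ge1$, is defined recursively. For $m=1$ it is a single leaf labelled $P$. For $m\ge2$ its root is labelled by an integer $j\ge0$ and a partition $\eta\ne(1^m)$ of $m$ such that
$$C:=P+2-2j(m-1)\ge2\ell(\eta).$$
The root has one subtree of type $(Ck-2Q_k(\eta),m_k(\eta))$ for each distinct part $k$ of $\eta$. These are the KOH trees of [PPS] with chains contracted.

A *$d$-marking* of a $K$-admissible configuration consists of:

1. a tree of type $(P_a(k),m_k(\xi^a))$ for each $a$ and each distinct part $k$ of $\xi^a$;
2. integers $0=d_0,d_1,\dots,d_f=d$ with
$$d_i\in\{|d_{i-1}-u_i|,\ |d_{i-1}-u_i|+2,\ \dots,\ d_{i-1}+u_i\},$$
where $u_1,\dots,u_f$ are the leaf labels of all these trees, listed in a fixed order.

### New results

**Theorem 1.** *Let $\lambda,\mu,\nu\vdash n$, put $K=\max(\mu_1,\lambda_2+\nu_3)$, and suppose that*
$$\lambda_1\ \ge\ K+\nu_3+|\mu^\circ\cap\nu^\circ|. \tag{H}$$
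*Fix positive integers $r\ge\ell(\bar\lambda)$, $s\ge\ell(\nu^\circ)$ and $l\ge\ell(\mu)$. Then*
$$g(\lambda,\mu,\nu)=\sum c^{\bar\lambda}_{\alpha\rho}\,c^{\mu}_{\beta\sigma}\,c^{\nu^\circ}_{\tau\pi}\;g(\rho,\sigma,\pi)\;\mathcal N(\alpha,\tau,\beta). \tag{1}$$
*The sum is over partitions $\alpha,\beta,\tau,\rho,\sigma,\pi$ with $|\rho|=|\sigma|=|\pi|$ and $\tau\subseteq\mu^\circ\cap\nu^\circ$. The number $\mathcal N(\alpha,\tau,\beta)$ counts the $(\nu_1-\nu_2)$-marked $K$-admissible configurations of type*
$$v^\flat=(3^r,2^s,3,0^l),\qquad e^\flat(\tau)=(\alpha_r,\dots,\alpha_1,\ \tau_s,\dots,\tau_1,\ \lambda_1-|\tau|,\ -\beta_1,\dots,-\beta_l).$$

Condition (H) involves neither $\nu_1$ nor $\nu_2$. It holds whenever
$$\lambda_1\ge\max(\lambda_2,\mu_1)+3|\nu^\circ|. \tag{2}$$

If $\nu$ has at most two rows, (H) says $\lambda_1\ge\mu_1$, which can be arranged by symmetry. So the case $\nu^\circ=\emptyset$ is a positive rule for all two-row coefficients, the problem solved in [GF]. The new content is the case $\nu^\circ\neq\emptyset$. The theorem also gives a one-row reduction, as in [BDO], for every stable coefficient (Section 7).

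**Corollary 2.** *For triples satisfying* (H), *the coefficient $g(\lambda,\mu,\nu)$ has a positive combinatorial rule, and is in $\#\mathsf P$ for unary input, in each of the following cases.*

* (a) *$\nu$ has at most four rows, or $\nu_3\le2$, or $\nu_4\le1$.*
* (b) *$\lambda$ has at most three rows, or $\lambda_2\le2$, or $\lambda_3\le1$.*
* (c) *$\lambda_i-\lambda_{i+2}\ge|\nu^\circ|$ for $2\le i\le\ell(\lambda)-2$.*

*If $\ell(\nu)\le4$ or $\ell(\lambda)\le3$, membership in $\#\mathsf P$ also holds when the parts are given in binary.*

Case (a) includes all near hooks $(a,b,1^c)$ and all double hooks $(a,b,2^c,1^d)$.

**Corollary 3.** *Let $k(n)=o(\sqrt n)$. For a proportion $1-o(1)$ of the pairs $\lambda,\mu\vdash n$, after possibly exchanging $\lambda$ and $\mu$, condition* (H) *holds for every $\nu\vdash n$ with $|\nu^\circ|\le k(n)$. In particular, for almost all pairs there is a positive rule for every $g(\lambda,\mu,(a,b,c))$ with $c\le k(n)$.*

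The restriction (H) is a real one: the three-row problem for *all* pairs $(\lambda,\mu)$ is not solved here.

The proof builds on Kirillov's discovery that principal specializations of Kronecker products have fermionic formulas [K], and on the method of [PPS] for extracting multiplicities from Gaussian polynomials. The known fermionic formula requires $v$ to be weakly decreasing, which $v^\flat$ is not. The main step, Proposition 7, bridges this gap.

## 2. An algebraic reduction

We use plethystic notation, with $\Omega=\sum_{j\ge0}h_j$. The symbols $q,x,u,t_i$ are treated as variables. For $m\in\mathbb Z$ put
$$[m]=\frac{q^m-q^{-m}}{q-q^{-1}},\qquad U=[2]=q+q^{-1}.$$
For a Laurent polynomial $f$, let $\operatorname{mult}_d f$ be the coefficient of $q^d$ in $(1-q^{-2})f$. Thus $\operatorname{mult}_d[d'+1]=\delta_{dd'}$ for $d,d'\ge0$.

Schur functions indexed by integer sequences are defined by the Jacobi–Trudi determinant. Bernstein's identity [M, I.5, Example 29] reads
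$$\sum_{a\in\mathbb Z}u^as_{(a,\gamma)}[A]=\Omega[uA]\,s_\gamma[A-1/u].$$
Applying it with $u=q^{-1}$ and then with $u=q$ gives
$$\sum_{a,b\in\mathbb Z}q^{a-b}s_{(a,b,\tau)}[A]=(1-q^{-2})\,\Omega[AU]\,s_\tau[A-U]. \tag{3}$$
The adjoint of Bernstein's identity says that the coefficient of $s_\lambda$ in a symmetric function $f$ equals the coefficient of $x^{\lambda_1}s_{\bar\lambda}[Y]$ in $f[x+Y]\,\Omega[-Y/x]$.

Put $\Theta=\Omega[(x+Y)WU-Y/x]$. For partitions $\alpha,\beta$ with $\lambda_1+|\alpha|=|\beta|$, define two Laurent polynomials in $q$:

* $F_\tau(\alpha,\beta)$ is the coefficient of $x^{\lambda_1}s_\alpha[Y]s_\beta[W]$ in $s_\tau[xW]\,\Theta$;
* $H_\tau(\alpha,\beta)$ is the same coefficient in $s_\tau[xW-U]\,\Theta$.

Since $xW=(xW-U)+U$, we have
$$F_\tau(\alpha,\beta)=\sum_{\omega\subseteq\tau}s_{\tau/\omega}[U]\,H_\omega(\alpha,\beta). \tag{4}$$

**Lemma 4.** *For all $\lambda,\mu,\nu\vdash n$,*
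$$g(\lambda,\mu,\nu)=\sum c^{\bar\lambda}_{\alpha\rho}c^\mu_{\beta\sigma}c^{\nu^\circ}_{\tau\pi}\,g(\rho,\sigma,\pi)\,\operatorname{mult}_{\nu_1-\nu_2}H_\tau(\alpha,\beta),$$
*summed over all partitions with $|\rho|=|\sigma|=|\pi|$.*

*Proof.* The number $g(\lambda,\mu,\nu)$ is the coefficient of $s_\lambda[X]s_\mu[W]$ in $s_\nu[XW]$. Use (3) with $\tau=\nu^\circ$ and $A=XW$. In degree $n$, the coefficient of $q^{\nu_1-\nu_2}$ on the left is $s_\nu[XW]$. By the adjoint identity, $g(\lambda,\mu,\nu)$ is therefore obtained by applying $\operatorname{mult}_{\nu_1-\nu_2}$ to the coefficient of $x^{\lambda_1}s_{\bar\lambda}[Y]s_\mu[W]$ in
$$s_{\nu^\circ}[(xW-U)+YW]\,\Theta=\sum c^{\nu^\circ}_{\tau\pi}\,g(\rho,\sigma,\pi)\,s_\rho[Y]s_\sigma[W]\,s_\tau[xW-U]\,\Theta .$$
Now apply the LR rule in $Y$ and in $W$. ∎

**Lemma 5.** *Assume* (H). *If $\beta\subseteq\mu$, $\tau\subseteq\nu^\circ$ and $\tau\not\subseteq\mu^\circ$, then $H_\tau(\alpha,\beta)=0$.*

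*Proof.* By (3), $(1-q^{-2})H_\tau(\alpha,\beta)$ is the coefficient of $x^{\lambda_1}s_\alpha[Y]s_\beta[W]$ in
$$\sum_{a,b}q^{a-b}s_{(a,b,\tau)}[xW]\;\Omega[YWU-Y/x].$$
A nonzero $s_{(a,b,\tau)}$ equals $\pm s_\gamma$ for a partition $\gamma$. It can contribute only if $|\gamma|\ge\lambda_1$ and $\gamma\subseteq\beta\subseteq\mu$. Suppose this holds.

By the straightening rule, the sequence $(\tau_i-i-2)_{i\ge1}$ arises from $(\gamma_i-i)_{i\ge1}$ by deleting two terms. Hence $\gamma_{i+2}\le\tau_i$ for all $i$, so $\gamma^\circ\subseteq\mu^\circ\cap\nu^\circ$.

The deleted terms are not the first two, since otherwise $\tau=\gamma^\circ\subseteq\mu^\circ$. Therefore $\tau_1-3\ge\gamma_2-2$, which gives $\gamma_2<\nu_3$. It follows that
$$|\gamma|<\mu_1+\nu_3+|\mu^\circ\cap\nu^\circ|\le\lambda_1,$$
a contradiction. ∎

## 3. The fermionic formula for weakly decreasing $v$

Let $G(P,m)=\prod_{i=1}^m[P+i]/[i]$ be the centred Gaussian polynomial. For an admissible or $K$-admissible configuration, put
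$$\operatorname{wt}\xi=\prod_{a,k}G\big(P_a(k),m_k(\xi^a)\big).$$
Let $M(v,e)$ be the total weight of the admissible configurations of type $(v,e)$, and $M_K(v,e)$ that of the $K$-admissible ones.

We use the following published theorem. Fix $B\ge1$. Let $R$ be a sequence of rectangles, all of width $B$, with heights $b_1,\dots,b_L$. For a symmetric function $f$ and $Z=z_1+\dots+z_b$, let $\mathsf H_bf$ be the constant term in $z_1,\dots,z_b$ of
$$(z_1\cdots z_b)^B\prod_{i<j}(1-z_i/z_j)\;\Omega\Big[X\sum_iz_i^{-1}\Big]\,f[X+(u-1)Z]. \tag{5}$$
The parabolic Kostka polynomials are given by $\mathsf H_{b_1}\cdots\mathsf H_{b_L}1=\sum_\Lambda \mathsf K_{\Lambda R}(u)s_\Lambda$; see [SZ].

**Fermionic formula** (Kirillov–Schilling–Shimozono [KSS], with Shimozono [S]; see [K, Theorem 4.3] and [SS, Theorem 5.2]). *For a partition $\Lambda$ of $B\sum_cb_c$, the polynomial $\mathsf K_{\Lambda R}(q^{-2})$ is a power of $q$ times*
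$$\sum_\xi q^{2\,cc(\xi)}\prod_{a,k\ge1}\binom{\tilde P_a(k)+m_k(\xi^a)}{m_k(\xi^a)}_{q^2}. \tag{6}$$
*The sum is over sequences of partitions $\xi^1,\xi^2,\dots$ satisfying, for all $a,k\ge1$,*
$$|\xi^a|=\sum_{j>a}\Lambda_j-B\sum_c\max(b_c-a,0),$$
$$\tilde P_a(k):=\#\{c:b_c=a\}\min(k,B)+Q_k(\xi^{a-1})-2Q_k(\xi^a)+Q_k(\xi^{a+1})\ge0.$$
*Here $\xi^0=\emptyset$ and $cc(\xi)=\sum_{a,k}(\xi^a)'_k\big((\xi^a)'_k-(\xi^{a+1})'_k\big)$.*

We need its limit for large $B$.

**Proposition 6.** *Suppose that $v_1\ge\dots\ge v_N$, that $\sum_ie_i=0$, and that $e_i\le e_{i+1}$ whenever $v_i=v_{i+1}$. Then $M(v,e)$ is the coefficient of $t^e$ in*
$$\Omega\Big[\sum_{i<j}[v_i-v_j-1]\,t_i/t_j\Big]. \tag{7}$$

*Proof.* Adding a constant to all $v_i$ changes neither side, so assume $v_N\ge1$. Let $b_1,\dots,b_L$ be the column lengths of $v$. For large $B$, the vector $\Lambda=Bv-e$ is a partition. We compute $\mathsf K_{\Lambda R}(q^{-2})$ in two ways, each up to a power of $q$.

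*First computation.* In (6) we have $|\xi^a|=e_1+\dots+e_a$ for $a<N$. For $a\ge N$ we have $\xi^a=\emptyset$, and $\tilde P_a\ge0$ automatically. For $a<N$, we have $\tilde P_a(k)=P_a(k)$ when $k\le B$. If $B$ exceeds all $|\xi^a|$, then on $k\ge B$ the function $\tilde P_a$ is constant and $P_a$ is nondecreasing. So (6) runs over the admissible configurations of type $(v,e)$.

The identity $\sum_km_k(\xi)Q_k(\eta)=\sum_k\xi'_k\eta'_k$ gives
$$2\,cc(\xi)+\sum_{a,k}m_k(\xi^a)P_a(k)=\sum_a(v_a-v_{a+1})|\xi^a|,$$
which does not depend on $\xi$. Since $\binom{P+m}{m}_{q^2}=q^{Pm}G(P,m)$, the sum (6) is a power of $q$ times $M(v,e)$.

*Second computation.* Put $X=x_1+\dots+x_N$, and evaluate the constant term of (5) by residues inside large circles. For $B\ge N\geq b$ there is no pole at $z_i=0$. The residues are at the points $z_i=x_{k_i}$, and they vanish unless the $k_i$ are distinct. Sum over the orderings of $I=\{k_1,\dots,k_b\}$, using $\sum_{w\in S_b}w\prod_{i<j}(1-z_j/z_i)^{-1}=1$. This gives the difference operator (compare [DK])
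$$\mathsf H_bf=\sum_{|I|=b}\ \prod_{i\in I}x_i^B\prod_{i\in I,\,j\notin I}(1-x_j/x_i)^{-1}\;f\big|_{x_i\mapsto ux_i\ (i\in I)}.$$

Hence $\mathsf H_{b_1}\cdots\mathsf H_{b_L}1$ is a sum over sequences $(I_1,\dots,I_L)$. Each term is the product of a power of $u$, the monomial $\prod_c\prod_{i\in I_c}x_i^B$, and a rational function independent of $B$. That rational function expands as a power series in the ratios $x_{i+1}/x_i$.

To obtain $\mathsf K_{\Lambda R}(u)$, multiply by $\prod_{i<j}(1-x_j/x_i)$ and take the coefficient of $x^{Bv-e}$. Unless $I_c=\{1,\dots,b_c\}$ for all $c$, the monomial above is $x^{Bv}$ times a monomial of degree at least $B$ in the ratios. Such terms do not contribute for large $B$.

For the one remaining term, the rational function is
$$\prod_{i<j}\ \prod_{h=0}^{v_i-v_j-1}(1-u^{-h}x_j/x_i)^{-1},$$
because exactly $v_i-v_j$ of the sets $I_c$ contain $i$ and not $j$. Put $u=q^{-2}$ and $t_i=1/x_i$. Then $\mathsf K_{\Lambda R}(q^{-2})$ is a power of $q$ times the coefficient of $t^e$ in
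$$\Omega\Big[\sum_{i<j}q^{v_i-v_j}[v_i-v_j-1]\,t_i/t_j\Big].$$
Rescaling the $t_i$ removes the factors $q^{v_i-v_j}$, at the cost of another power of $q$.

So the two quantities in the proposition agree up to a power of $q$. Both are invariant under $q\mapsto q^{-1}$, hence they are equal. ∎

Now take $\alpha,\tau,\beta$ of lengths at most $r,s,l$ respectively, with $\lambda_1+|\alpha|=|\beta|$. Put
$$v=(3^r,3,2^s,0^l),\qquad e(\tau)=(\alpha_r,\dots,\alpha_1,\ \lambda_1-|\tau|,\ \tau_s,\dots,\tau_1,\ -\beta_1,\dots,-\beta_l).$$
In (7) substitute $t=(y_r,\dots,y_1,x,z_s,\dots,z_1,w_1^{-1},\dots,w_l^{-1})$. Since $[-1]=-1$, $[0]=0$ and $[1]=1$, the result is
$$\prod_{i<j}(1-y_j/y_i)\prod_{i<j}(1-z_j/z_i)\prod_{i<j}(1-w_j/w_i)\cdot\Omega[ZW]\,\Theta .$$
The three products turn monomial coefficients into Schur coefficients, and the coefficient of $s_\tau[Z]$ in $\Omega[ZW]$ is $s_\tau[W]$. Thus
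$$F_\tau(\alpha,\beta)=M(v,e(\tau))\qquad\text{if }\ \lambda_1-|\tau|\ge\alpha_1. \tag{8}$$

## 4. Splitting off the long parts

We show that the configurations counted in (8) decompose in exactly the same way as (4).

**Proposition 7.** *With the notation above, let $K\ge1$ be any integer such that*
$$K\ge\max(\beta_1,\ \alpha_1+\tau_1),\qquad \lambda_1-|\tau|\ge K+\tau_1. \tag{9}$$
*Then*
$$M(v,e(\tau))=\sum_{\omega\subseteq\tau}s_{\tau/\omega}[U]\;M_K(v^\flat,e^\flat(\omega)).$$

*Proof.* Let $\xi$ be admissible of type $(v,e(\tau))$. Call $\xi^{r+1},\dots,\xi^{r+s}$ its *middle* partitions. We show that each middle partition has first part at least $K$, and that every other part of $\xi$ is at most $K$. We then remove those first parts.

**Step 1. The parts of $\xi^a$ are at most $\alpha_1$ for $a\le r$, and at most $\beta_1$ for $a>r+s$.**

For $i\le r$ put $\delta_i(k)=Q_k(\xi^i)-Q_k(\xi^{i-1})=3k-p_i(k)$. By admissibility this is weakly increasing in $i$. Let $L_i$ be the largest part occurring in $\xi^1,\dots,\xi^i$, or $0$ if there is none.

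We claim that $\delta_i(L_i)\ge L_i$. We have $\delta_i(L_{i-1})\ge L_{i-1}$: this is trivial for $i=1$, and otherwise follows from $\delta_i\ge\delta_{i-1}$ and induction. Also $\delta_i$ increases by at least $1$ at each step from $L_{i-1}$ to $L_i$. This proves the claim.

Hence $L_r\le\delta_r(L_r)=|\xi^r|-|\xi^{r-1}|=\alpha_1$. The second assertion follows by the same argument from the other end, applied to $p_i(k)=Q_k(\xi^{i-1})-Q_k(\xi^i)$ for the last $l$ indices $i$.

**Notation for the middle.** Put $E=\lambda_1-|\tau|$ and $\hat\tau_j=\tau_{s+1-j}$, so that $\hat\tau_1\le\dots\le\hat\tau_s=\tau_1$. Define
$$f_j(k)=2k-p_{r+1+j}(k)\quad(0\le j\le s),$$
$$b_j(k)=|\xi^{r+j}|-Q_k(\xi^{r+j})\ge0\quad(1\le j\le s+1).$$
Since $P_{r+j}=f_j-f_{j-1}$, admissibility gives $f_0\le f_1\le\dots\le f_s$. For $k\ge\alpha_1$, Step 1 and the prescribed sizes give
$$f_0(k)=E-k-b_1(k),\qquad f_j(k)=\hat\tau_j+b_j(k)-b_{j+1}(k)\quad(1\le j\le s). \tag{10}$$

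For $1\le j\le s$, let $T_j$ be the first part of $\xi^{r+j}$, and let $n_j(k)$ be the number of its parts that are at least $k$. Set $n_0(k)=1$. Then
$$f_{j-1}(k)-f_{j-1}(k-1)=n_j(k)-n_{j-1}(k)\qquad(k>\alpha_1). \tag{11}$$
Finally, $p_{r+1}(\alpha_1)\le p_r(\alpha_1)=2\alpha_1$ gives
$$f_0(\alpha_1)\ge0. \tag{12}$$

**Step 2. The second part of each middle partition is at most $K$.**

Let $S_j$ be the maximum of $\alpha_1$ and the second parts of $\xi^{r+1},\dots,\xi^{r+j}$. Thus $S_0=\alpha_1$. We claim that
$$f_{j-1}(S_j)\ge S_j-\alpha_1\qquad(1\le j\le s). \tag{13}$$
We have $f_{j-1}(S_{j-1})\ge S_{j-1}-\alpha_1$, by (12) if $j=1$, and by $f_{j-1}\ge f_{j-2}$ and induction otherwise. For $S_{j-1}<k\le S_j$ we have $n_j(k)\ge2$ and $n_{j-1}(k)\le1$. Now (11) gives (13).

Next we claim that
$$f_{j-1}(k)\le\hat\tau_j\qquad(k\ge S_s,\ 1\le j\le s). \tag{14}$$
Put $k'=\max(k,T_j)$. On the interval $(k,k']$ we have $n_j=1\ge n_{j-1}$. Also $b_j(k')=0$. By (11), admissibility and (10),
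$$f_{j-1}(k)\le f_{j-1}(k')\le f_j(k')\le\hat\tau_j,$$
which proves (14).

Taking $j=s$ and $k=S_s$ in (13) and (14) gives $S_s\le\alpha_1+\tau_1\le K$.

**Step 3. Each $T_j$ is at least $K$. If $T_j=K$, then $P_{r+j}(K)=0$.**

Put $\hat\omega_j=f_{j-1}(K)$ for $1\le j\le s$. Summing (10) gives
$$b_j(K)=(E-K-\hat\tau_j)+\sum_{i\le j}(\hat\tau_i-\hat\omega_i). \tag{15}$$
Every bracket on the right is nonnegative, by (9) and (14). Suppose $T_j\le K$. Then $b_j(K)=0$, so $f_{j-1}(K)=\hat\tau_j$ by (15), and $f_j(K)\le\hat\tau_j$ by (10). Hence $P_{r+j}(K)=0$.

Suppose now that some $T_j<K$, and take the least such $j$. With $a=r+j$, we have
$$P_a(K)-P_a(K-1)=(v_a-v_{a+1})+(\xi^{a-1})'_K+(\xi^{a+1})'_K\ge1.$$
Indeed, the first summand is $1$ if $j=1$, and the second is positive if $j>1$. Since $P_a(K)=0$, this contradicts $P_a(K-1)\ge0$.

**Step 4. Removing the first parts.**

By Step 3 and (11), $f_0$ is nondecreasing on $[\alpha_1,K]$. So (12) gives $\hat\omega_1\ge0$. The $\hat\omega_j$ are weakly increasing, and $\hat\omega_j\le\hat\tau_j$ by (14). Thus $\omega=(\hat\omega_s,\dots,\hat\omega_1)$ is a partition contained in $\tau$. Steps 2 and 3 give $b_j(K)=T_j-K$, so (15) becomes
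$$T_j=E-\hat\tau_j+\sum_{i\le j}(\hat\tau_i-\hat\omega_i). \tag{16}$$

Let $\zeta$ be obtained from $\xi$ by deleting the first part of each middle partition. All parts of $\zeta$ are at most $K$. By (16),
$$|\zeta^{r+j}|=|\alpha|+\hat\omega_1+\dots+\hat\omega_j\qquad(1\le j\le s),$$
so $\zeta$ is a configuration of type $(v^\flat,e^\flat(\omega))$.

For $k\le K$, the deletion lowers $Q_k$ of each middle partition by $k$. This is exactly compensated by replacing $v$ with $v^\flat$. Hence $\xi$ and $\zeta$ have the same values $p_i(k)$ for $k\le K$, and $\zeta$ is $K$-admissible.

Put $D_j=P_{r+j}(T_j)$, computed in $\xi$. A deleted part $T_j>K$ contributes $G(D_j,1)=[D_j+1]$ to the weight. If $T_j=K$, then $D_j=0$, and the corresponding Gaussian factor is $1$ both before and after the deletion. Therefore
$$\operatorname{wt}\xi=\operatorname{wt}\zeta\cdot\prod_{j=1}^s[D_j+1]. \tag{17}$$

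We now compute $D_j$. For $k\ge K$ we have $b_j(k)=\max(T_j-k,0)$ for $j\le s$, and $b_{s+1}(k)=0$. By (16), $T_1=E-\hat\omega_1$ and $T_{j+1}-T_j=\hat\tau_j-\hat\omega_{j+1}$. Substituting in (10), with the conventions $\hat\tau_0=0$ and $\hat\omega_{s+1}=\infty$, gives
$$D_j=f_j(T_j)-f_{j-1}(T_j)=\min(\hat\tau_j,\hat\omega_{j+1})-\max(\hat\tau_{j-1},\hat\omega_j). \tag{18}$$

On the other hand, $s_{\tau/\omega}[U]=\sum_\phi q^{2|\phi|-|\tau|-|\omega|}$, summed over the partitions $\phi$ for which $\tau/\phi$ and $\phi/\omega$ are horizontal strips. These conditions say precisely that
$$\max(\hat\tau_{j-1},\hat\omega_j)\le\phi_{s+1-j}\le\min(\hat\tau_j,\hat\omega_{j+1})\qquad(1\le j\le s).$$
The $2s$ endpoints of these intervals sum to $|\tau|+|\omega|$. Hence
$$s_{\tau/\omega}[U]=\begin{cases}\prod_j[D_j+1]&\text{if all the numbers (18) are nonnegative},\\ 0&\text{otherwise.}\end{cases} \tag{19}$$

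**Step 5. The inverse map.**

Let $\omega\subseteq\tau$ be such that all the numbers (18) are nonnegative, and let $\zeta$ be $K$-admissible of type $(v^\flat,e^\flat(\omega))$. Define $T_j$ by (16). Then $T_j\ge E-\tau_1\ge K$.

Adjoin a part $T_j$ to each $\zeta^{r+j}$, for $1\le j\le s$. This gives a configuration $\xi$ of type $(v,e(\tau))$ with the same values $p_i(k)$ as $\zeta$ for $k\le K$. So $P_a(k)\ge0$ for $k\le K$. The derivation of (18) used only (10), (16) and the bounds on the parts, all of which hold here. So $P_{r+j}(T_j)\ge0$ as well.

Each $P_a$ is concave on any interval whose interior contains no part of $\xi^a$. Its eventual slope is $v_a-v_{a+1}\ge0$, so it is nondecreasing from the largest part of $\xi^a$ onwards. For $a=r+j$, it is also concave on $[K,T_j]$, with nonnegative values at both ends. Therefore $\xi$ is admissible.

This construction is inverse to that of Step 4. The proposition now follows from (17) and (19). ∎

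## 5. Proof of Theorem 1

If (9) holds for $\tau$, it holds for every $\omega\subseteq\tau$, and it implies the condition in (8). Comparing (4), (8) and Proposition 7, and inducting on $|\tau|$, we obtain
$$H_\tau(\alpha,\beta)=M_K(v^\flat,e^\flat(\tau))\qquad\text{whenever (9) holds.} \tag{20}$$

Assume (H). A nonzero term in Lemma 4 has $\alpha\subseteq\bar\lambda$, $\beta\subseteq\mu$ and $\tau\subseteq\nu^\circ$. By Lemma 5 it also has $\tau\subseteq\mu^\circ$. For all such $\alpha,\beta,\tau$,
$$\beta_1\le\mu_1\le K,\qquad \alpha_1+\tau_1\le\lambda_2+\nu_3\le K,\qquad \lambda_1-|\tau|\ge K+\nu_3\ge K+\tau_1.$$
So (20) applies.

It remains to show that $\operatorname{mult}_d\operatorname{wt}\xi$ is the number of $d$-markings of $\xi$. Here we follow [PPS]. Proposition 6 with $v=(P+2,0)$ and $e=(m,-m)$ is the identity of O'Hara and Zeilberger [Z]:
$$G(P,m)=\sum_{\substack{\eta\vdash m\\ 2\ell(\eta)\le P+2}}\ \prod_kG\big((P+2)k-2Q_k(\eta),\,m_k(\eta)\big).$$
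For $m\ge2$, the term $\eta=(1^m)$, when present, is $G(P-2(m-1),m)$. Expand this term repeatedly, letting $j$ count the repetitions, and then expand the other terms recursively. The result is
$$G(P,m)=\sum_{\text{trees of type }(P,m)}\ \prod_{\text{leaf labels }u}[u+1].$$
Finally, by the Clebsch–Gordan rule, $\operatorname{mult}_d\prod_i[u_i+1]$ counts the sequences $d_0,\dots,d_f$ in the definition of a marking. This proves (1). ∎

## 6. Proofs of the corollaries

*Proof of Corollary 2.* We first check that marked configurations have polynomial size and are recognizable in polynomial time, even for binary input. Take $r,s,l$ minimal, so that $N=r+s+l+1$ is at most linear in the input size.

The inequalities $p_i(1)\ge p_N(1)\ge0$ give $\ell(\xi^i)\le\ell(\xi^{i-1})+3$. So a $K$-admissible configuration has $O(N^2)$ parts, each at most $K$. The functions $P_a$ are piecewise linear with breaks only at these parts. It therefore suffices to test them at the parts and at $K$.

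A tree of type $(P,m)$ has at most $m$ vertices, by induction, because $\sum_km_k(\eta)=\ell(\eta)<m$. Passing to a subtree multiplies $P+2$ by at most $m$. So all labels have polynomial bit length. An LR tableau is encoded by the number of occurrences of each letter in each row, and its defining conditions are linear in these numbers.

Thus Theorem 1 with $\nu^\circ=\emptyset$ gives a $\#\mathsf P$ rule, for binary input, for every coefficient with a two-row argument. The identity $g(\rho,\sigma,\pi)=g(\rho,\sigma',\pi')$ gives a rule for a two-column argument, and Blasiak's theorem [Bl] gives one for a hook argument. These last two are verifiable in polynomial time for unary input.

In case (a), every $\pi\subseteq\nu^\circ$ has at most two rows, has at most two columns, or is a hook. In case (b), the same holds for every $\rho\subseteq\bar\lambda$. Substituting the corresponding rule for $g(\rho,\sigma,\pi)$ in (1) proves both cases. When $\ell(\nu)\le4$ or $\ell(\lambda)\le3$, only the two-row rule is needed, which proves the binary statement.

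In case (c), use
$$\sum_\rho c^{\bar\lambda}_{\alpha\rho}\,g(\rho,\sigma,\pi)=\langle s_{\bar\lambda/\alpha},\,s_\sigma*s_\pi\rangle,$$
where $*$ is the Kronecker product. The skew shape $\bar\lambda/\alpha$ has at most $|\nu^\circ|$ cells. A connected component meeting rows $i$ and $i+2$ of $\lambda$ would have more than $\lambda_i-\lambda_{i+2}$ cells. So every component has at most two rows.

The LR rule, applied to each component, expands $s_{\bar\lambda/\alpha}$ positively into products $s_{\rho^1}\cdots s_{\rho^f}$ with all $\ell(\rho^i)\le2$. By Frobenius reciprocity,
$$\langle s_{\rho^1}\cdots s_{\rho^f},\,s_\sigma*s_\pi\rangle=\sum_{\sigma^i,\,\pi^i\,\vdash\,|\rho^i|}c^\sigma_{\sigma^1\cdots\sigma^f}\,c^\pi_{\pi^1\cdots\pi^f}\prod_ig(\rho^i,\sigma^i,\pi^i).$$
The iterated LR coefficients count sequences of LR tableaux, and the two-row rule applies to each remaining factor. ∎

*Proof of Corollary 3.* Let $\lambda$ and $\mu$ be independent uniformly random partitions of $n$. By Fristedt [F], the pair
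$$\Big(\tfrac{\pi}{\sqrt{6n}}\,\lambda_i-\log\tfrac{\sqrt{6n}}{\pi}\Big)_{i=1,2}$$
converges in distribution to a law with a density on $\mathbb R^2$. Hence, with probability $1-o(1)$, each of $\lambda_1-\lambda_2$, $\mu_1-\mu_2$ and $|\lambda_1-\mu_1|$ exceeds $3k(n)$. Order the pair so that $\lambda_1>\mu_1$. Then (2) holds whenever $|\nu^\circ|\le k(n)$. ∎

## 7. An example and two remarks

**Example.** Let $\lambda=(5,2,2)$, $\mu=(3,3,3)$ and $\nu=(a,b,1)$. Then $K=3$, and (H) holds. Take $(r,s,l)=(2,1,3)$. The sum (1) has two terms, each with a single configuration.

| $\alpha$ | $\tau$ | $\beta$ | configuration | weight |
|---|---|---|---|---|
| $22$ | $1$ | $333$ | $(2,\ 22,\ 32,\ 333,\ 33,\ 3)$ | $G(2,3)=[7]+[3]$ |
| $21$ | $\emptyset$ | $332$ | $(1,\ 21,\ 21,\ 332,\ 32,\ 2)$ | $[2]^2[3]=[5]+2[3]+[1]$ |

The total is $[7]+[5]+3[3]+[1]$. So $g(\lambda,\mu,\nu)=1,1,3,1$ for $\nu=(7,1,1),(6,2,1),(5,3,1),(4,4,1)$ respectively. The last three triples, and all their dilations, satisfy (H) and violate (S) in every ordering.

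**The stable range.** Let $\lambda,\mu,\nu\vdash n$ be arbitrary and let $m\ge\max(n,2)$. Put
$$\lambda^*=\lambda+(m^m),\qquad \mu^*=(m^m,\mu),\qquad \nu^*=(m^2,\nu).$$
The intersection $\theta=\lambda^*\cap\mu^*=(m^m)$ has size $\nu^*_1$. In this situation Dvir's theorem [D] gives
$$g(\lambda^*,\mu^*,\nu^*)=\langle s_{\lambda^*/\theta}*s_{\mu^*/\theta},\,s_\nu\rangle=g(\lambda,\mu,\nu).$$
The starred triple satisfies (H) as soon as $\lambda_1\ge\lambda_2+2\nu_2+|\bar\nu|$. This holds for large $n$ when $\bar\lambda,\bar\mu,\bar\nu$ are fixed.

So Theorem 1 expresses every stable coefficient, without subtraction, through coefficients $g(\rho,\sigma,\pi)$ with $\pi\subseteq\bar\nu$. This is the type of reduction obtained in [BDO], although the formula differs. Since every Kronecker coefficient is a stable one [IP], a positive rule for the whole range (H) would solve the Kronecker problem in full.

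**The role of (H).** The positivity in (20) needs $\lambda_1$ to exceed both $\beta_1$ and $\alpha_1$. By (4):

* if $\alpha=\emptyset$ and $\beta=(\lambda_1)$, then $H_{(1)}=-[\lambda_1+2]$;
* if $\lambda_1=2c$, $\alpha=(2c)$ and $\beta=(c^4)$, then $H_{(1)}=-[2]$.

Extending this method to all pairs $(\lambda,\mu)$ would therefore require cancellation between different terms of Lemma 4.
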